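\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Necessary and sufficient conditions for distributional supersolutions with Hardy potential at a nonsmooth boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We characterize the solvability of $-\Delta u-c|x|^{-2}u\ge u^p$, $u\gneqq0$, in a class of domains with $0\in\partial\Omega$ that contains all bounded Lipschitz domains. The critical exponent and the critical Hardy constant are included. For every domain that is star-shaped with respect to $0$, the criterion involves only the first eigenvalues of the spherical cross-sections. We deduce that Fall's nonexistence theorem for smooth domains fails in convex $C^1$ domains and, for $c=N^2/4$, in convex $C^{1,\rm Dini}$ domains. We find the exact thresholds for this failure.

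\medskip\noindent{\it Key Words:} Hardy potential, critical exponent, distributional supersolutions, Green function, nonsmooth domains.

\noindent{\it Mathematics Subject Classification:} 35J61, 35B33, 35B53.}

\section*{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain with $0\in\partial\Omega$, and let $c>0$, $p>1$. We call the inequality
\begin{equation}\label{P}
-\Delta u-\frac{c}{|x|^2}\,u\ge u^p\quad\text{in }\mathcal D'(\Omega)
\end{equation}
\emph{solvable} if it has a nonnegative solution $u\in L^p_{loc}(\Omega)$, $u\not\equiv0$. No boundary condition is imposed. Such a solution is superharmonic and hence positive, so solvability passes to subdomains.

For a domain $\Sigma\subset\S^{N-1}$ with first Dirichlet eigenvalue $\lambda_1(\Sigma)$, the Hardy constant of the cone over $\Sigma$ is $\mu_\Sigma=\frac{(N-2)^2}4+\lambda_1(\Sigma)$. For $\lambda_1(\Sigma)<c\le\mu_\Sigma$ put
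\begin{equation}\label{ab}
\beta=\sqrt{\mu_\Sigma-c},\qquad \alpha=\frac{N-2}2-\beta,\qquad p_\Sigma=1+\frac2\alpha .
\end{equation}
For the hemisphere the range is $N-1<c\le N^2/4$, and we write $p_+$ for $p_\Sigma$.

In a truncated cone, \eqref{P} is solvable exactly when $p<p_\Sigma$. This is due to Brezis, Dupaigne and Tesei \cite{BDT} for the punctured ball, to Liskevich, Lyakhova and Moroz \cite{LLM} for $H^1_{loc}$ supersolutions, and to Fall \cite[Theorem 0.1]{F} for distributional ones. Fall also proved that near a smooth boundary point there is no solution for $p\ge p_+$ \cite[Theorem 0.2]{F}. The effect of measurable coefficients in cones is studied in \cite{KLM}.

For problems of this type there is also an abstract criterion $G(h^p)\le Ch$, where $G$ is the Green operator and $h$ is the potential of a bump function; see \cite{BC,KV,DN,GSV}. It involves the whole Green kernel and does not show how the shape of $\Omega$ enters. We reduce it first to a numerical series, and then to the geometry of $\Omega$.

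Put $r_n=e^{-n}\sup_\Omega|x|$. Given points $x_n\in\Omega$ with $|x_n|=r_n$, $n\ge1$, let $U_n(K)$ be the set of points joined to $x_n$ by a path of length at most $Kr_n$ whose distance from $\partial\Omega$ is at least $r_n/K$. We say that $\Omega$ satisfies (H) if the $x_n$ can be chosen so that $x_{n+1}\in U_n(K_0)$ for some $K_0$ and all $n$, and
\[
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ r_n^{-N}\,\big|\{x\in\Omega\setminus U_n(K):\ r_{n+1}<|x|<r_{n-1}\}\big|=0 .
\]
This holds if $\Omega$ is a Lipschitz epigraph $\{x_N>f(x')\}$ near $0$. Indeed, take $x_n=r_ne_N$ for large $n$. Points at height at least $\eps r_n$ above the graph are then joined to $x_n$ by two vertical segments and a horizontal one.

\begin{Theorem}\label{T1}
Let $\Omega$ satisfy {\rm(H)}, and let $c>0$, $p>1$. Then \eqref{P} is solvable if and only if $-\Delta-c|x|^{-2}$ has a positive minimal Green function $\mathcal G$ in $\Omega$ and the numbers $\zeta_n=\mathcal G(x_1,x_n)$ satisfy
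\begin{equation}\label{series}
\sum_{n\ge2}r_n^N\,\zeta_n^{\,p+1}\sum_{j=2}^n r_j^{2-N}\zeta_j^{-2}<\infty .
\end{equation}
\end{Theorem}

To make this explicit, let $q\ge0$ be bounded and measurable on $[T,\infty)$. Let $y$ be the positive nonincreasing solution of $y''=qy$, which is unique up to a factor. Put
\[
\kappa=\frac{(N-2)(p-1)}2-2,\qquad
I_p(q)=\int_T^\infty e^{\kappa t}\,y(t)^{p+1}\int_T^t\frac{ds}{y(s)^2}\,dt .
\]
Finiteness of $I_p(q)$ does not depend on $T$. Up to a change of variables, $I_p(q)$ is Atkinson's integral \cite{At} for the equation $-v''+qv=e^{\kappa t}v^p$. We denote the cross-sections of $\Omega$ by
\[
\Sigma(t)=\{\sigma\in\S^{N-1}:\ e^{-t}\sigma\in\Omega\}.
\]
The next theorem requires no regularity, and it covers every boundary point of every bounded convex domain.

\begin{Theorem}\label{T2}
Assume that $s\Omega\subset\Omega$ for $0<s<1$. Let $\Sigma=\bigcup_t\Sigma(t)$, $\lambda_1(\Sigma)<c\le\mu_\Sigma$ and
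\[
q(t)=\tfrac{(N-2)^2}{4}+\lambda_1(\Sigma(t))-c .
\]
Then \eqref{P} is solvable if and only if $I_p(q)<\infty$. This holds for $p<p_\Sigma$ and fails for $p>p_\Sigma$. For $p=p_\Sigma$ and $c<\mu_\Sigma$ it is equivalent to
\begin{equation}\label{wkb}
\int_T^\infty\exp\Big(-\frac2\alpha\int_T^t\big(\sqrt{q(s)}-\beta\big)\,ds\Big)dt<\infty .
\end{equation}
\end{Theorem}

For a truncated cone $q$ is constant, and we recover \cite[Theorem 0.1]{F}.

We turn to boundaries that may cross their tangent plane. Let $f$ be Lipschitz near $0\in\R^{N-1}$, with $f(0)=0$, and put $\Omega_{f,R}=\{|x|<R,\ x_N>f(x')\}$. Define
\[
\omega(t)=\operatorname*{ess\,sup}_{|x'|<e^{-t}}|\nabla f|,\qquad
m(t)=\frac{e^t}{|\S^{N-2}|}\int_{\S^{N-2}}f(e^{-t}\theta)\,d\theta,\qquad
\ell_N=\frac{2N|\S^{N-2}|}{|\S^{N-1}|}.
\]

\begin{Theorem}\label{T3}
Let $\alpha,\beta$ be given by \eqref{ab} for the hemisphere. Assume either
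\begin{itemize}
\item[\rm(i)] $N-1<c<N^2/4$ and $\int^\infty\omega^2\,dt<\infty$, or
\item[\rm(ii)] $c=N^2/4$, $m\ge0$ and $\int^\infty t\,\omega^2\,dt<\infty$.
\end{itemize}
Then, for all small $R$, \eqref{P} is solvable in $\Omega_{f,R}$ if and only if $I_p(\beta^2+\ell_Nm)<\infty$. This holds for $p<p_+$ and fails for $p>p_+$. In case {\rm(i)} with $p=p_+$ it is equivalent to
\begin{equation}\label{mean}
\int_T^\infty\exp\Big(-\frac{\ell_N}{\alpha\beta}\int_T^tm(s)\,ds\Big)dt<\infty .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{C}
Put
\[
(\vartheta,A_*)=\Big(1,\frac{\alpha\beta}{\ell_N}\Big)\ \text{ if }N-1<c<\frac{N^2}4,\qquad
(\vartheta,A_*)=\Big(2,\frac{N(N-2)}{4\ell_N}\Big)\ \text{ if }c=\frac{N^2}4 .
\]
Let $f_A(x')=A|x'|\,|\log|x'||^{-\vartheta}$ with $A>0$, and let $R$ be small. For $p=p_+$, \eqref{P} is solvable in $\Omega_{f_A,R}$ if and only if $A>A_*$. For $p\ge p_+$, it is not solvable in any domain containing $\Omega_{f_{A_*},R}$.
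\end{Corollary}

A Dini modulus satisfies $\omega(t)=o(1/t)$. So \cite[Theorem 0.2]{F} extends to $C^{1,\rm Dini}$ boundaries if $c<N^2/4$, and to $C^{1,\eps}$ boundaries if $c=N^2/4$. On the other hand, $f_A$ is convex and $C^1$, and its gradient is Dini continuous when $\vartheta=2$. Hence that theorem is false for $C^1$ boundaries for every $c$ in its range, and false for $C^{1,\rm Dini}$ boundaries when $c=N^2/4$.

\begin{Remark}
For general Lipschitz domains our criterion remains the series \eqref{series}. It cannot be replaced by a condition on $\lambda_1(\Sigma(t))$ or on $m$ alone. Proposition \ref{twist} gives a $C^1$ boundary with $m\equiv0$ and hemispherical cross-sections for which \eqref{P} is solvable at $p=p_+$. The same example shows that $\omega^2$ cannot be replaced by a higher power in Theorem \ref{T3}{\rm(i)}.
\end{Remark}

The proof of Theorem \ref{T1} rests on a two-sided estimate of the Green function along the points $x_n$. For weakly coercive operators in Lipschitz domains, related estimates come from Ancona's theory \cite{An,M}. Here we assume neither coercivity nor a boundary Harnack principle, and we use exponential weights in the manner of Agmon \cite{Ag}. The use of cross-sectional eigenvalues goes back to Carleman. Linear asymptotics near irregular boundary points were developed by Verzhbinskii and Maz'ya \cite{VM} and by Kozlov and Maz'ya \cite{KM}. In particular, spherical means with a quadratic remainder appear in \cite{KM}. We prove the version needed here, which allows arbitrary cross-sections and $\beta=0$.

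Section \ref{S1} contains the Green function estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}.

\section{Preliminaries and Green function lemmata}\label{S1}

Write $t=-\log|x|$, $\sigma=x/|x|$ and $u=|x|^{\frac{2-N}2}w(t,\sigma)$. Then $\Omega$ becomes a domain $D$ of the cylinder $M=\R\times\S^{N-1}$, and \eqref{P} becomes
\begin{equation}\label{cyl}
Lw\ge e^{\kappa t}w^p\quad\text{in }\mathcal D'(D),\qquad L=-\Delta_M+b,\quad b=\tfrac{(N-2)^2}4-c .
\end{equation}
A dilation of $\Omega$ translates $t$ and affects neither solvability nor our criteria. So in Sections \ref{S1}--\ref{S3} we take $\sup_\Omega|x|=1$. Functions in $H^1_0$ are extended by zero.

Let $Q(v)=\int(|\nabla v|^2+bv^2)$, and let $D_k\Subset D$ be an increasing exhaustion by smooth domains. The operator $L$ has a Green function when $Q$ is coercive on each $H^1_0(D_k)$ and the Dirichlet Green operators $G_k$ increase to a limit $G$ that is finite on bounded, compactly supported functions. A sufficient condition is
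\begin{equation}\label{sub}
Q(v)\ge\int Vv^2\quad\text{on }C_c^\infty(D),\quad\text{with }V\text{ locally bounded below by positive constants}.
\end{equation}
Indeed, $v=G_kf$ then satisfies $Q(v)=\int fv\le C_fQ(v)^{1/2}$.

We use two results of Fall \cite[Lemmas 1.3 and 1.4]{F}, written on the cylinder.
\begin{itemize}
\item[(F1)] If $Q$ is coercive on $H^1_0(D_k)$, $0\le w\in L^1_{loc}(D_k)$, $0\le f\in L^2(D_k)$ and $Lw\ge f$ in $\mathcal D'(D_k)$, then $w\ge G_kf$.
\item[(F2)] If $w\gneqq0$ solves \eqref{cyl}, then \eqref{sub} holds with $V=e^{\kappa t}w^{p-1}$.
\end{itemize}
By (F2), solvability implies that $L$ has a Green function. In this section and the next we assume that it has one, and that (H) holds.

Put $I_n=(n-1,n+1)$ and $S_n=D\cap\{t\in I_n\}$ for $n\ge1$. We keep the names $x_n$ and $U_n(K)$ for their images in $M$. There the paths defining $U_n(K)$ have length at most $C_K$ and distance at least $1/C_K$ from $\partial D$. Since $D$ is connected, $|S_n\setminus U_n(K)|\to0$ as $K\to\infty$ for each fixed $n$. So (H) gives
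\begin{equation}\label{thin}
\delta_K:=\sup_n|S_n\setminus U_n(K)|\to0\qquad\text{as }K\to\infty .
\end{equation}
Let $\B_n$ be balls centered at $x_n$, with a common radius less than $1/4$, such that $2\B_n\Subset D$. Write $[w]_n=\inf_{\B_n}w$. The constants in $\lesssim$ and $\asymp$ never depend on $i,j,k,n$.

\begin{Lemma}\label{L1}
Let $0\le V\le1$, and let $G^V_k$, $G^V$ be the Green operators of $L+V$. Let $f=\one_{\B_j}$ or $f=\one_{S_j}$, and put $w_k=G_k^Vf$, $w=G^Vf$. Then, uniformly in $V$,
\[
[w]_{n+1}\asymp[w]_n,\qquad \sup_{S_n}w+\|w_k\|_{H^1(S_n)}\lesssim[w]_n,\qquad \inf_{U_n(K)}w\ge C_K^{-1}[w]_n .
\]
\end{Lemma}

\begin{proof}
The function $w$ is finite if $f=\one_{\B_j}$. Once that case is proved, $w$ is also finite for $f=\one_{S_j}$, by Harnack's inequality and the identity $\int_{\B_1}G^V\one_{S_j}=\int_{S_j}G^V\one_{\B_1}$. So we may assume that $w$ is finite.

We use the local estimates of \cite[Theorems 8.17, 8.18]{GT}. The weak Harnack inequality along the paths gives the first and third assertions. Comparison in $2\B_j$ gives $[w]_j\gtrsim1$. Hence there is $A>0$, independent of $K$, such that
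\begin{equation}\label{har}
[w]_i\le e^{A|i-n|}[w]_n,\qquad e^{-A|j-n|}\lesssim[w]_n .
\end{equation}
The Harnack inequality with right-hand side, together with \eqref{har}, gives
\begin{equation}\label{good}
\sup_{U_i(K)}w\le C_K\big([w]_i+\one_{\{|i-j|\le C_K\}}\big)\le C_K'[w]_i .
\end{equation}

Let $\eta=e^{-(A+1)|t-n|}$. Testing the equation of $w_k$ with $\eta^2w_k$ yields
\[
\|\eta w_k\|_{H^1(M)}^2\le C_1\|\eta w_k\|_{L^2}^2+\|\eta f\|_{L^2}^2,\qquad C_1=(A+1)^2+|b|+2 .
\]
By the H\"older and Sobolev inequalities on the sets $I_i\times\S^{N-1}$,
\[
\sum_i\int_{S_i\setminus U_i(K)}(\eta w_k)^2\le C_N\,\delta_K^{2/N}\|\eta w_k\|^2_{H^1(M)} .
\]
Using \eqref{thin}, fix $K$ so that $C_1C_N\delta_K^{2/N}\le1/2$. Then \eqref{good} and \eqref{har} give
\[
\|\eta w_k\|^2_{H^1(M)}\lesssim\sum_ie^{-2(A+1)|i-n|}[w]_i^2+e^{-2(A+1)|j-n|}\lesssim[w]_n^2 .
\]
Finally, $-\Delta_Mw_k\le|b|w_k+f$ on all of $M$. Local boundedness of subsolutions gives $\sup_{S_n}w_k\lesssim[w]_n+\one_{\{|n-j|\le3\}}\lesssim[w]_n$. Let $k\to\infty$.
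\end{proof}

From now on we write
\[
h_k=G_k\one_{\B_1},\quad h=G\one_{\B_1},\quad g_n=[h]_n,\quad \Lambda_n=\sum_{i=1}^ng_i^{-2},\quad
\Gamma_{jn}=\int_{\B_n}G\one_{\B_j}=\Gamma_{nj}.
\]

\begin{Lemma}\label{L2}
We have $\Gamma_{jn}\asymp g_jg_n\Lambda_j$ for $j\le n$. Moreover $\Lambda_n\to\infty$.
\end{Lemma}

\begin{proof}
{\bf Step 1:} {\it the case $j=n$.} The number $\Gamma_{jj}$ is the supremum of $(\int_{\B_j}\phi)^2/Q(\phi)$ over nonzero $\phi\in\bigcup_kH^1_0(D_k)$. For $\phi=hv$ we have
\begin{equation}\label{gs}
Q(hv)=\int h^2|\nabla v|^2+\int_{\B_1}hv^2 .
\end{equation}
Let $\bar v_i$ be the mean of $|v|$ on $\B_i$. The balls $\B_i$ and $\B_{i+1}$ are joined by a chain of boundedly many balls of fixed radius on which $h\gtrsim g_i$. These chains have bounded overlap. The Poincar\'e and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{poi}
|\bar v_j-\bar v_1|^2\lesssim\Lambda_j\int h^2|\nabla v|^2 .
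\end{equation}
Also $\bar v_1^2\lesssim\int_{\B_1}hv^2$. Hence $\Gamma_{jj}\lesssim g_j^2\Lambda_j$.

For the converse, let $v(t)$ interpolate linearly the values $v(i)=\Lambda_i$, $1\le i\le j$, and be constant for $t\le1$ and for $t\ge j$. By Lemma \ref{L1},
\[
Q(h_kv)=\int h_k^2v'^2+\int_{\B_1}h_kv^2\lesssim\Lambda_j,\qquad \lim_k\int_{\B_j}h_kv\gtrsim g_j\Lambda_j .
\]
Thus $\Gamma_{jj}\gtrsim g_j^2\Lambda_j$.

\smallskip\noindent{\bf Step 2:} {\it the case $j<n$.} By Lemma \ref{L1}, $G_k\one_{\B_j}\lesssim\Gamma_{jj}h/g_j$ on $\B_j$. The maximum principle extends this to $D_k$. Hence $\Gamma_{jn}\lesssim\Gamma_{jj}g_n/g_j$.

For the lower bound take $V=\one_{\B_j}$, $w_k=G^V_k\one_{\B_n}$ and $w=G^V\one_{\B_n}$. Let $\chi(t)$ increase linearly from $0$ at $j+\frac14$ to $1$ at $j+\frac12$, and be constant on either side. Test the equation of $w_k$ with $\chi h_k$, test that of $h_k$ with $\chi w_k$, and subtract. By Lemma \ref{L1},
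\[
\int_{\B_n}h_k=\int\chi'\,(h_k\partial_tw_k-w_k\partial_th_k)\lesssim g_j[w]_j .
\]
So $[w]_j\gtrsim g_n/g_j$. The resolvent identity gives $G\one_{\B_n}=w+G(\one_{\B_j}w)\ge[w]_jG\one_{\B_j}$. Integrating over $\B_j$, we get $\Gamma_{jn}\gtrsim\Gamma_{jj}g_n/g_j$.

\smallskip\noindent{\bf Step 3:} {\it $\Lambda_n\to\infty$.} For $v=h_k/h$, \eqref{gs} gives $\int h^2|\nabla v|^2=\int_{\B_1}h_k(1-h_k/h)$. This tends to $0$ as $k\to\infty$, while $\bar v_1\to1$. For each $k$ we have $\bar v_j=0$ when $j$ is large. If $\Lambda_j$ were bounded, this would contradict \eqref{poi}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S2}

Harnack's inequality on $\B_1$ gives $g_n\asymp r_n^{(N-2)/2}\zeta_n$ for $n\ge2$. So \eqref{series} is equivalent to
\begin{equation}\label{ser}
\sum_ne^{\kappa n}g_n^{p+1}\Lambda_n<\infty .
\end{equation}

\subsection{Non-existence}
Let $w\gneqq0$ solve \eqref{cyl}. We show that \eqref{ser} holds, starting with the concavity argument of Brezis and Cabr\'e \cite{BC}. For some $\eps>0$ we have $Lw\ge\frac12e^{\kappa t}w^p+\eps\one_{\B_1}$. On $D_k$, with $k$ large, put
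\[
f_k=\min\{\tfrac12e^{\kappa t}w^p,k\},\qquad H=\eps h_k,\qquad s=1+\frac{G_kf_k}{H}.
\]
By (F1), $1\le s\le w/H$. The function $\Phi(s)=(1-s^{1-p})/(p-1)$ is concave and $\Phi(1)=0$. Therefore
\[
L(H\Phi(s))=\Phi'(s)f_k+\big(\Phi(s)-(s-1)\Phi'(s)\big)LH-H\Phi''(s)|\nabla s|^2\ge f_kH^pw^{-p}.
\]
By (F1) again, $G_k(f_kH^pw^{-p})\le H/(p-1)$. Monotone convergence gives $G(e^{\kappa t}h^p)\lesssim h$. Integrating over $\B_n$ and using Lemma \ref{L2}, we obtain
\[
g_n\sum_{j\le n}e^{\kappa j}g_j^{p+1}\Lambda_j\lesssim\sum_{j\le n}e^{\kappa j}g_j^p\,\Gamma_{jn}\lesssim g_n .
\]
This proves \eqref{ser}.

\subsection{Existence}
Assume \eqref{ser}. By Lemma \ref{L1}, the symmetry of $G$ and Lemma \ref{L2}, for all $j$ and $n$,
\[
\sup_{S_n}G\one_{S_j}\lesssim\int_{\B_n}G\one_{S_j}=\int_{S_j}G\one_{\B_n}\lesssim\Gamma_{jn}\lesssim g_ng_j\Lambda_j .
\]
Let $f=\sum_je^{\kappa j}g_j^p\one_{S_j}$. Then $Gf\lesssim g_n$ on $S_n$, so $e^{\kappa t}(Gf)^p\lesssim f=L(Gf)$ in $D$. Since $p>1$, the function $\eps Gf$ solves \eqref{cyl} for small $\eps>0$. \qed

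\section{Star-shaped domains}\label{S3}

\subsection{Reduction to an ordinary differential equation}
This subsection does not use star-shapedness. Let $q_0\ge0$ be bounded and measurable on $[T,\infty)$, with $q_0\to\beta^2$ and $\beta\ge0$. Let $y$ be the positive nonincreasing solution of $y''=q_0y$, and put
\[
Y(t)=\int_T^ty^{-2}ds,\qquad \tilde y=yY,\qquad\gamma=y\tilde y .
\]
Then $Y\to\infty$, and $\tilde y$ is an increasing solution of the same equation. The Riccati equation $U'=q_0-U^2$ shows that $y'/y\to-\beta$ and $\tilde y'/\tilde y\to\beta$. Hence
\begin{equation}\label{gam}
\frac1\gamma=\frac{\tilde y'}{\tilde y}-\frac{y'}y\to2\beta,\qquad\frac{\gamma'}\gamma\to0 .
\end{equation}
With $\alpha=\frac{N-2}2-\beta$, the integrand of $I_p(q_0)$ is therefore
\begin{equation}\label{rate}
e^{\kappa t}\gamma\,y^{p-1}=\exp\big((\alpha(p-1)-2+o(1))\,t\big).
\end{equation}

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\S^{N-1})$. Let $\lambda_1(t)\le\lambda_2(t)$ be the first two Dirichlet eigenvalues of $\Sigma(t)$, and put $q=\lambda_1+b$. The $t$-dependent form
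\[
a(u,v)=\la\nabla_\sigma u,\nabla_\sigma v\ra-\lambda_1(t)\la u,v\ra
\]
is nonnegative on $H^1_0(\Sigma(t))$. If $v\in H^1_0(D)$, then $v(t,\cdot)\in H^1_0(\Sigma(t))$ for a.e.\ $t$.

\begin{Proposition}\label{red}
Assume that {\rm(H)} holds, that $L$ has a Green function, that $q\to\beta^2$, and that $\liminf_{t\to\infty}(\lambda_2-\lambda_1)>0$. Let $\vp\ge0$ satisfy $\|\vp(t)\|=1$ for $t>T$, and $\xi(t)\vp\in H^1_0(D)$ for all $\xi\in C_c^\infty(T,\infty)$. Put $E=\|\vp_t\|^2+a(\vp,\vp)$ and suppose that
\begin{equation}\label{exc}
\int^\infty\gamma\,\big(E+|q-q_0|\big)\,dt<\infty .
\end{equation}
Then $g_n\asymp y(n)$ for large $n$, and \eqref{P} is solvable if and only if $I_p(q_0)<\infty$.
\end{Proposition}

\begin{proof}
Put $E_n=\int_{I_n}E$. By \eqref{gam} and \eqref{exc}, $\sum\gamma(n)E_n<\infty$ and $E_n\to0$. By Lemma \ref{L1}, $\xi h\in H_0^1(D)$ for $\xi$ as above, and $\sup_{S_n}h+\|h\|_{H^1(S_n)}\lesssim g_n$. Define
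\[
z=\la h,\vp\ra,\qquad J=\la h_t,\vp\ra,\qquad v=h-z\vp .
\]
Then $\la v,\vp\ra=\la\vp_t,\vp\ra=0$. For large $t$ we have $Lh=0$. Differentiating $z$, and testing this equation with $\xi\vp$, we find
\begin{equation}\label{sys}
\begin{aligned}
z'-J&=\la h,\vp_t\ra=\la v,\vp_t\ra,\\
J'-qz&=\la h_t,\vp_t\ra+a(h,\vp)=Ez+\la v_t,\vp_t\ra+a(v,\vp).
\end{aligned}
\end{equation}
Also $\sup_{I_n}z+\|z'\|_{L^2(I_n)}+\|v\|_{H^1(S_n)}\lesssim g_n$, and $\xi v\in H^1_0(D)$.

\smallskip\noindent{\bf Step 1:} {\it $z\asymp g_n$ on $I_n$ for large $n$, and for every $\eps>0$}
\begin{equation}\label{grow}
g_i\le C_\eps\, e^{(\beta+\eps)|i-n|}g_n\qquad\text{for all }i,n .
\end{equation}
For large $n$, $\vp$ is bounded in $H^1(I_n\times\S^{N-1})$ and $\int_{S_n}\vp^2=2$. Sobolev's inequality and interpolation give $\int_{S_n}\vp\gtrsim1$. By \eqref{thin}, $\int_{S_n\cap U_n(K)}\vp\gtrsim1$ for a fixed large $K$. Lemma \ref{L1} then gives $\int_{I_n}z\gtrsim g_n$.

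The functions $z(n+\cdot)/g_n$ are bounded in $H^1$ on bounded intervals. The right-hand sides of \eqref{sys} are $O(g_n\sqrt{E_n})$ in $L^1(I_n)$. So every subsequence has a further subsequence converging locally uniformly to a solution $Z\gneqq0$ of $Z''=\beta^2Z$ on $\R$. Such a $Z$ is a nonnegative combination of $e^{\beta t}$ and $e^{-\beta t}$, and is constant if $\beta=0$. Thus $Z>0$ and $Z(\pm1)\le e^\beta Z(0)$. It follows that $z\asymp g_n$ on $I_n$ and $\limsup z(n\pm1)/z(n)\le e^\beta$, which gives \eqref{grow}.

\smallskip\noindent{\bf Step 2:} {\it the numbers $W_n^2=\int_{I_n}(\|v_t\|^2+a(v,v)+\|v\|^2)\,dt$ satisfy}
\begin{equation}\label{W}
\sum_{n\text{ large}}\gamma(n)\,W_n^2/g_n^2<\infty .
\end{equation}
Choose $\delta>0$ and a large integer $n_0$ such that $\lambda_2-\lambda_1\ge4\delta$ and $|q-\beta^2|\le\delta$ for $t\ge n_0-2$. Put $\tau=\sqrt{\beta^2+\delta}$. The trace of $a$ on any two-dimensional subspace of $H^1_0(\Sigma(t))$ is at least $\lambda_2-\lambda_1$. Since $v\perp\vp$, this gives $a(v,v)\ge(4\delta-E)\|v\|^2$. Hence
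\begin{equation}\label{coer}
a(v,v)+(q-\tau^2)\|v\|^2\ge\tfrac14a(v,v)+(\delta-E)\|v\|^2 .
\end{equation}

For $n\ge n_0$ let $\eta=\eta_0(t)e^{-\tau|t-n|}$, where $\eta_0$ is a fixed cutoff equal to $0$ for $t\le n_0-2$ and to $1$ for $t\ge n_0-1$. Since $\tau>\beta$, \eqref{grow} gives $\sum_ie^{-2\tau|i-n|}g_i^2<\infty$. So, by truncation, we may test $Lh=0$ with $\eta^2v$. Using $\la\vp,v_t\ra=-\la\vp_t,v\ra$, we get
\begin{multline*}
\int\Big(\|(\eta v)_t\|^2+\eta^2a(v,v)+(q\eta^2-\eta'^2)\|v\|^2\Big)dt\\
=\int\Big(\eta^2z'\la\vp_t,v\ra-z\la\vp_t,(\eta^2v)_t\ra-\eta^2z\,a(\vp,v)\Big)dt .
\end{multline*}
We have $\sup_{I_i}\|v\|\lesssim W_i\lesssim g_i$. So the right-hand integrand has $L^1(I_i)$ norm at most $Ce^{-2\tau|i-n|}g_i\sqrt{E_i}\,W_i$, and $\int_{I_i}E\|v\|^2\lesssim g_i^2E_i$. The region $t\le n_0$ contributes $O(e^{-2\tau n})$ to both sides. By \eqref{coer} and Young's inequality,
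\[
W_n^2\le\sum_{i\ge n_0}e^{-2\tau|i-n|}W_i^2\lesssim\sum_{i\ge n_0}e^{-2\tau|i-n|}g_i^2E_i+e^{-2\tau n}.
\]
By \eqref{grow} and \eqref{gam}, for some $\eps>0$,
\[
\gamma(n)W_n^2/g_n^2\lesssim\sum_{i\ge n_0}e^{-\eps|i-n|}\gamma(i)E_i+e^{-\eps n}.
\]
Summing over $n$ proves \eqref{W}.

\smallskip\noindent{\bf Step 3:} {\it conclusion.} Write \eqref{sys} as $z'=J+\rho_1z$, $J'=(q_0+\rho_2)z$. By Step 1,
\[
\int_{I_n}(|\rho_1|+|\rho_2|)\lesssim E_n+W_n^2/g_n^2+\int_{I_n}|q-q_0| .
\]
So $\gamma\rho_1$ and $\gamma\rho_2$ are integrable at infinity. The functions $X_2=Y(Jy-zy')$ and $X_1=z/y-X_2$ satisfy
\[
X_1'=\gamma\Big(\rho_1\frac{\tilde y'}{\tilde y}-\rho_2\Big)(X_1+X_2),\qquad
X_2'=\frac{Y'}YX_2+\gamma\Big(\rho_2-\rho_1\frac{y'}y\Big)(X_1+X_2).
\]
This is an integrable perturbation of the diagonal system with entries $0$ and $Y'/Y\ge0$. By Levinson's theorem \cite[Theorem 1.3.1]{E}, such a system has a basis of solutions $(1,0)+o(1)$ and $Y\,((0,1)+o(1))$. Hence $z/y$ or $z/\tilde y$ has a finite nonzero limit.

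Since $\int^\infty\tilde y^{-2}=\int^\infty Y'Y^{-2}<\infty$, the second alternative would make $\Lambda_n$ bounded, contrary to Lemma \ref{L2}. Thus $g_n\asymp y(n)$ and $\Lambda_n\asymp Y(n)$. So \eqref{ser} is equivalent to $I_p(q_0)<\infty$, and Theorem \ref{T1} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We verify the hypotheses of Proposition \ref{red} with $q_0=q$.

\smallskip\noindent{\bf Step 1:} {\it the domain.} The sets $\Sigma(t)$ increase to $\Sigma$, which is connected because it is the radial projection of $\Omega$. Every compact subset of $\Sigma$ lies in $\Sigma(t)$ for large $t$. Fix $\sigma_0\in\Sigma$ and take $x_n=r_n\sigma_0$ for large $n$. A compact set $\Sigma'\subset\Sigma$ is joined to $\sigma_0$ by paths of bounded length inside a larger compact subset of $\Sigma$. So $I_n\times\Sigma'\subset U_n(K)$ for some $K$ and all large $n$. Since $|\Sigma\setminus\Sigma'|$ can be made arbitrarily small, (H) holds.

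Moreover $\lambda_1(t)\downarrow\lambda_1(\Sigma)$ and $\lambda_2(t)\ge\lambda_2(\Sigma)>\lambda_1(\Sigma)$. In particular $q\downarrow\beta^2$. Hardy's inequality in $t$ gives $Q(v)\ge\int v_t^2\ge\frac14\int t^{-2}v^2$, so \eqref{sub} holds.

\smallskip\noindent{\bf Step 2:} {\it the function $\vp$.} For large $n$, let $\phi_n\ge0$ be the normalized first eigenfunction of $\Sigma(n)$. Since $\phi_{n-1}\in H^1_0(\Sigma(n))$, the spectral gap gives
\[
\|\phi_n-\phi_{n-1}\|^2\le2\big(1-\la\phi_n,\phi_{n-1}\ra^2\big)\lesssim q(n-1)-q(n).
\]
For $n\le t\le n+1$ put $\psi=(n+1-t)\phi_{n-1}+(t-n)\phi_n$ and $\vp=\psi/\|\psi\|$. Then $\frac12\le\|\psi\|^2\le1$. Also $\xi\vp\in H^1_0(D)$, because $[n,\infty)\times\Sigma(n)\subset D$. As $\phi_n$ is an eigenfunction,
\[
\|\nabla_\sigma\psi\|^2-\lambda_1(n)\|\psi\|^2=(n+1-t)^2\big(q(n-1)-q(n)\big).
\]
Consequently $E\lesssim q(n-1)-q(n+1)$ on $[n,n+1]$.

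Since $\tilde y(T)=0$ and $q\ge q(t)$ on $[T,t]$, Sturm comparison gives $\tilde y'(t)/\tilde y(t)\ge\sqrt{q(t)}$. By \eqref{gam} and $y'\le0$, we get $\gamma\sqrt q\le1$. Therefore
\[
\int_n^{n+1}\gamma E\,dt\lesssim\gamma(n-1)\big(q(n-1)-q(n+1)\big)\le2\big(\sqrt{q(n-1)}-\sqrt{q(n+1)}\big).
\]
The right-hand side telescopes, so \eqref{exc} holds. Proposition \ref{red} gives the criterion, and \eqref{rate} settles the cases $p\ne p_\Sigma$.

\smallskip\noindent{\bf Step 3:} {\it the form \eqref{wkb}.} Let $\beta>0$ and $U=-y'/y\ge0$, so that $U'=U^2-q$. Since $q$ is nonincreasing, $U$ would blow up if it exceeded $\sqrt q$ at some point. Hence
\[
0\le\sqrt q-U=\frac{-U'}{\sqrt q+U}\le\frac{-U'}\beta ,
\]
and the last function is integrable. So $y\asymp\exp(-\int_T^t\sqrt q)$. Finally, $\gamma\asymp1$ at infinity, and for $p=p_\Sigma$ we have $p-1=2/\alpha$ and $\kappa=(p-1)\beta$. This gives \eqref{wkb}. \qed

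\section{Perturbations of the half-space}\label{S4}

\subsection{The cross-sections}
Put $F(t,\sigma)=e^tf(e^{-t}\sigma')$, so that $\Sigma(t)=\{\sigma_N>F\}$ for $t>-\log R$. We have $|F|+|\nabla_\sigma F|+|F_t|\lesssim\omega$. Let $\psi=(\sigma_N-F)_+$ and $\vp=\psi/\|\psi\|$.

\begin{Lemma}\label{L3}
If $\omega\to0$, then as $t\to\infty$
\[
\liminf(\lambda_2-\lambda_1)>0,\qquad E=O(\omega^2),\qquad\lambda_1=N-1+\ell_Nm+O(\omega^2).
\]
\end{Lemma}

\begin{proof}
The set $\Sigma(t)$ lies between the caps $\{\sigma_N>\omega\}$ and $\{\sigma_N>-\omega\}$. So $\lambda_1$ and $\lambda_2$ differ from the eigenvalues of the hemisphere by $O(\omega)$. This gives the first claim.

Let $a_0(u,v)=\la\nabla_\sigma u,\nabla_\sigma v\ra-(N-1)\la u,v\ra$. Since $\sigma_N$ is an eigenfunction of $\S^{N-1}$ with eigenvalue $N-1$,
\[
a_0(\psi,v)=-a_0(F,v)\qquad\text{for }v\in H^1_0(\Sigma(t)).
\]
Hence $|a(\psi,v)|\lesssim\omega\|v\|_{H^1}$. Take for $v$ the component of $\psi$ orthogonal to the first eigenfunction of $\Sigma(t)$. By the gap,
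\[
a(\psi,\psi)=a(v,v)=a(\psi,v)\lesssim\omega\,a(v,v)^{1/2}.
\]
So $a(\psi,\psi)\lesssim\omega^2$. Together with $\|\psi_t\|\lesssim\omega$ and $\|\psi\|^2=\frac{|\S^{N-1}|}{2N}+O(\omega)$, this gives $E\lesssim\omega^2$.

The function $\psi-(\sigma_N)_+$ is $O(\omega)$ in $W^{1,1}(\S^{N-1})$. By Green's formula on the hemisphere,
\[
a_0(\psi,\psi)=-a_0(F,(\sigma_N)_+)+O(\omega^2)=|\S^{N-2}|\,m+O(\omega^2).
\]
The last claim follows from $(\lambda_1-N+1)\|\psi\|^2=a_0(\psi,\psi)-a(\psi,\psi)$.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T3}]
As $\omega$ is nonincreasing, $\omega\to0$ in both cases, and $t\omega\to0$ in case (ii). For small $R$, the function $\sigma_N-F$ increases towards $e_N$ along meridians in the band $|\sigma_N|\le\omega$. So every cross-section is connected and contains $e_N$, and $\Omega_{f,R}$ is a domain. It satisfies (H) because $f$ is Lipschitz. The function $\vp$ is locally Lipschitz and vanishes outside $D$, so $\xi\vp\in H^1_0(D)$. Put $q_0=\beta^2+\ell_Nm$. By Lemma \ref{L3}, $E+|q-q_0|\lesssim\omega^2$.

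\smallskip\noindent{\bf Case (i).} For small $R$ we have $q,q_0\ge\beta^2/2$. So \eqref{sub} holds and $\gamma$ is bounded.

\smallskip\noindent{\bf Case (ii).} For small $R$ we have $q\ge-C\omega^2\ge-\frac1{8t^2}$, so \eqref{sub} follows from Hardy's inequality. Since $y$ is nonincreasing, $\gamma(t)\le t-T$.

\smallskip
In both cases \eqref{exc} holds. Proposition \ref{red} gives the criterion, and \eqref{rate} settles $p\ne p_+$.

To obtain \eqref{mean} we use the classical argument of Hartman and Wintner \cite{HW}. In case (i), the function $U=y'/y+\beta$ tends to $0$ and solves $U'-2\beta U+U^2=\ell_Nm$, where $m\in L^2$. Multiplying by $U$ and integrating shows that $U\in L^2$. Integrating the equation itself then gives
\[
y\asymp\exp\Big(-\beta t-\frac{\ell_N}{2\beta}\int_T^tm\Big).
\]
Since $\gamma\asymp1$, $\kappa=(p_+-1)\beta$ and $p_+-1=2/\alpha$, this yields \eqref{mean}.
\end{proof}

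\begin{proof}[Proof of Corollary \ref{C}]
Here $m=At^{-\vartheta}$ and $\omega\asymp t^{-\vartheta}$, so Theorem \ref{T3} applies. If $\vartheta=1$, then \eqref{mean} holds exactly when $\ell_NA>\alpha\beta$.

If $\vartheta=2$, then $\kappa=0$ at $p=p_+$, $y=t^{-\nu}$ with $\nu>0$ and $\nu(\nu+1)=\ell_NA$, and $\gamma\asymp t$. The integral $\int^\infty t^{1-4\nu/(N-2)}dt$ is finite exactly when $\nu>\frac{N-2}2$, that is, when $\ell_NA>\frac{N(N-2)}4$. The last assertion follows by restriction to a subdomain.
\end{proof}

\subsection{Existence in a rotating half-space}

\begin{Proposition}\label{twist}
Let $N-1<c<N^2/4$ and $p=p_+$. There is an odd $C^1$ function $f$ with $\omega(t)=O(t^{-1/2})$ such that, for small $R$, all nonempty cross-sections of $\Omega_{f,R}$ are hemispheres and \eqref{P} is solvable in $\Omega_{f,R}$.
\end{Proposition}

\begin{proof}
Let $\theta(t)=At^{-1/2}\sin t$ and
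\[
\Omega=\{0<|x|<R:\ x\cdot(e_N+\theta(-\log|x|)\,e_1)>0\}.
\]
The defining function is odd and $C^1$ near $0$, with gradient $e_N+O(|\log|x||^{-1/2})$. The implicit function theorem provides $f$. The cross-sections are hemispheres, so $q\equiv\beta^2$. Their normalized first eigenfunctions satisfy $\|\phi(t)-\phi(t')\|\asymp|\theta(t)-\theta(t')|$ as long as $|\theta|\le1$.

Let $v\in H^1_0(D)$ and $I=[s,s+2\pi]$, with $s\ge A^2$ large. Put $\mathcal E=\int_I(\|v_t\|^2+a(v,v))\,dt$, and let $\bar v$ be the mean of $v(t)$ over $I$. The Poincar\'e inequality in $t$ and the spectral gap give
\[
\int_I\|v-\bar v\|^2dt+\int_I{\rm dist}(\bar v,\R\phi(t))^2\,dt\le C_N\mathcal E .
\]
For any $t$ and $t'$,
\[
{\rm dist}(\bar v,\R\phi(t))^2+{\rm dist}(\bar v,\R\phi(t'))^2\ge\tfrac12\|\phi(t)-\phi(t')\|^2\|\bar v\|^2 .
\]
Averaging over $t,t'\in I$, we obtain $\mathcal E\ge c_0A^2s^{-1}\int_I\|v\|^2$ with $c_0=c_0(N)>0$. So, for small $R$,
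\[
Q(v)\ge\int\big(\beta^2+c_0A^2/t\big)v^2 .
\]
In particular $L$ has a Green function, and $g_n^2\Lambda_n\asymp\Gamma_{nn}\lesssim1$.

Fix $\nu$ with $(\nu-\frac12)(p-1)>1$. Then choose $A$ with $c_0A^2\ge2\beta\nu+2$, and $R$ so small that also $t\ge\nu^2$ on $D$. For $\eta=e^{\beta t}t^\nu$, the identity $Q(\eta h_k)=\int\eta'^2h_k^2+\int_{\B_1}\eta^2h_k$ gives
\[
\int t^{-1}\eta^2h_k^2\le\int_{\B_1}\eta^2h .
\]
Hence $g_n\lesssim e^{-\beta n}n^{1/2-\nu}$. Since $\kappa=(p-1)\beta$, the series \eqref{ser} converges, and Theorem \ref{T1} applies.
\end{proof}

\end{document}
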